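# One mark on each strand: a short proof of the Kenyon–Wilson reconstruction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon and Wilson showed that the conductances of a standard circular planar network are biratios of Pfaffians built from its response matrix. We give a short, elementary proof for every standard network, well-connected or not. We mark one point on each medial strand and orient the strands away from the marks. The orientation is acyclic, which forces a certain grove to be unique and a certain determinant to be a monomial. Green's identity turns that determinant into a Pfaffian of boundary data.

## 1. Introduction

A *circular planar network* is a finite graph in a disk, with conductances on its edges and $n$ distinguished vertices, the *nodes*, on the boundary. Its *response matrix* $L$ sends node voltages to the currents they produce at the nodes. As in [KW17], $L$ is symmetric with zero row sums, and its off-diagonal entries are nonnegative when the conductances are positive.

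### Previous results

The conductances of a minimal network are determined by $L$ and can be found recursively [CGV, CIM]. Kenyon and Wilson found closed formulas, first for the standard well-connected network [KW09] and then in general [KW17].

The main result of [KW17] concerns a *standard network* chosen in each equivalence class of minimal networks. To a standard network with $m$ edges it attaches $m+1$ grove partition functions, the *tripod variables*. Each is a product of conductances. Each conductance is a biratio of tripod variables, and hence of Pfaffians computed from $L$. Positivity of the conductances can be tested with $m+1$ Pfaffians.

The proof in [KW17] embeds the network in a family of enlarged networks and sketches an argument that certain groves there are unique. It then applies two different Pfaffian formulas to the enlarged response matrices. One is the tripartite formula of [KW09]. The other is derived by duality and row operations from a resistance formula in [KW09]. These were obtained from the general theory of grove partition polynomials in [KW11].

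Later, George [Ge] gave a different Pfaffian formula for well-connected networks, using the twist map and the orthogonal Grassmannian. Kazakov [Ka] treats minimal networks through the chamber ansatz for the nonnegative Grassmannian. Kogan [Ko] derives a Pfaffian expansion for grove pairings from the all-minors formula of [KW09], which bears on one of the ingredients above.

### What is new

We prove the full theorem from Ohm's law, Kirchhoff's law and linear algebra. The proof needs no Dyck tilings, enlarged networks, grove-counting formulas, matrix-tree theorem or twist map. It also yields:

* a complete proof that the groves are unique;
* one explicit formula, (2) below, for all $m+1$ Pfaffians, with entries that are affine functions of $L$ itself.

Our matrices differ from those of [KW17], but they compute the same ratios of tripod variables.

Several ingredients are familiar. Voltages and conjugate voltages on medial cells are used in [Jo], and two linear relations at each medial crossing in [GT]. Acyclic orientations and unique matchings produce monomial Plücker coordinates in [PSW, MS]. The closed form in Lemma 4 is the discrete Green identity, which also underlies the Moutard transformation [BS].

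The paper [KW17] contains a second, independent result, the test by central minors. The appendix records a shortened form of their proof of it.

## 2. The theorem

### Standard networks

We replace the disk by the closed lower half-plane. For $x\le y$, let $(x,y)$ denote the point where the line of slope $-1$ through the boundary point $x$ meets the line of slope $+1$ through the boundary point $y$.

Let $\pi$ be a perfect matching of $\{1,\dots,2n\}$. For each pair $s<t$ of $\pi$, draw a V-shaped *strand* $[s,t]$ from $(s,s)$ down to $(s,t)$ and up to $(t,t)$. Its left arm lies on the line $x=s$ and its right arm on the line $y=t$. Strands $[s,j]$ and $[i,t]$ with $s<i$ cross exactly when $i<j<t$, and then they cross at $(i,j)$.

The $m$ crossings cut the strands into $2m+n$ *segments*, and the strands cut the half-plane into *cells*. Colour the cells alternately black and white, with the unbounded *outer cell* white. The *standard network* $G_\pi$ has the black cells as vertices. At each crossing it has an edge joining the two black cells there. Node $r$ is the cell containing the boundary point $2r-\frac12$. We assume the nodes are distinct, so that $L$ is defined; Section 4 removes this assumption.

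This is the standard network of [KW17, §3]. There the diagram is built by two moves: inserting an uncrossed strand with adjacent ends, and crossing the adjacent ends of strands $[s,k]$ and $[k+1,t]$. Up to isotopy, both moves take V-diagrams to V-diagrams.

Every network reduces to a minimal one without changing $L$, and minimal networks with the same strand matching are Y–Δ equivalent [CGV]. So, as in [KW17], every response matrix comes from some $G_\pi$. The proof below does not use this fact.

Call the four cells at a crossing $\chi$ north, south, east and west: $N,S,E,W$. The *vertical conductance* $c_\chi$ is the conductance of the edge at $\chi$ if $N$ and $S$ are black, and its reciprocal otherwise.

### Tripod variables

A *grove* is a spanning forest in which every tree contains a node. Its weight is the product of its conductances, and its trees partition the nodes.

We use the usual description of subgraphs by *smoothings*. At each crossing, reconnect the four segments so that either $N$ merges with $S$ (*vertical*) or $E$ merges with $W$ (*horizontal*). Keep the edge when the black cells merge. The resulting curves bound the components of the subgraph. So the subgraph is a grove exactly when no curve is closed. In that case its partition of the nodes and the pairing of $1,\dots,2n$ by the $n$ curves determine each other. Changing $\chi$ from horizontal to vertical multiplies the weight by $c_\chi$.

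Let $e=(i,j)$ be a crossing. Follow the left arm upward from $e$. From each crossing met, including $e$, follow the right arm upward. The crossings visited form the *comb*

$$C_e=\{\text{crossings }(x,t):\ \pi(t)<i\le x<t\le j\}.\tag{1}$$

We allow one more index, $e=\circ$, for which $(i,j)=(1,0)$ and $C_\circ=\emptyset$.

For each of these $m+1$ indices, let $\sigma_e$ be the smoothing that is vertical exactly on $C_e$, and let $\tau_e$ be its partition of the nodes. The *tripod variable* $Z_e$ is the total weight of the groves with partition $\tau_e$. Let $Z_e^*$ be the corresponding sum for the dual network, which has reciprocal conductances.

### The Pfaffians

Let $u_1,\dots,u_n$ be the standard basis of $\mathbb R^n$, and identify $v\wedge w$ with the skew matrix $vw^{T}-wv^{T}$. Put

$$f_0=0,\qquad f_{2r-1}=u_r,\qquad f_{2r}=L(u_1+\dots+u_r),$$

$$g_k=f_k-f_{k-1},\qquad A_k=\sum_{l=1}^{k}f_{l-1}\wedge f_l .$$

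The index $e=(i,j)$ splits the strand endpoints into three blocks:

$$I_1=\{1,\dots,i-1\},\qquad I_2=\{i,\dots,j\},\qquad I_3=\{j+1,\dots,2n\}.$$

Let $\alpha$, $\beta$, $\delta$ count the strands joining $I_1$ to $I_2$, $I_2$ to $I_3$, and $I_1$ to $I_3$. Call a strand *short* if both its ends lie in one block. Let $B_e$ be the matrix with the following columns:

* $g_t$ for each short strand $[s,t]$ in $I_1$ or $I_2$;
* $g_s$ for each short strand $[s,t]$ in $I_3$;
* $f_{i-1}$ if $\alpha$ is odd, and $f_j$ if $\beta+\delta$ is odd.

Define

$$P_e=\pm\,2^{-\lfloor\delta/2\rfloor}\operatorname{Pf}\begin{pmatrix}A_{i-1}+A_j&B_e\\-B_e^{T}&0\end{pmatrix}.\tag{2}$$

We shall see that $P_e\neq0$. Its sign is fixed once and for all by requiring $P_e>0$ when every conductance is $1$.

**Theorem.** *Give $G_\pi$ positive conductances, or more generally nonzero real conductances for which the Dirichlet problem has a unique solution.*

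**(a)** *The smoothing $\sigma_e$ is the only grove with partition $\tau_e$. Thus each of the $m+1$ tripod variables is a product of conductances.*

**(b)** *For every index $e$,*
$$\frac{P_e}{P_\circ}=\frac{Z_e}{Z_\circ}=\prod_{\chi\in C_e}c_\chi .$$

**(c)** *For a crossing $e$, let $a$ and $b$ be the next crossings up-left and up-right from $e$, and let $d$ be the next crossing up-left from $b$. Replace any that does not exist by $\circ$. Then*
$$c_e=\frac{Z_eZ_d}{Z_aZ_b}=\frac{Z^*_eZ^*_d}{Z^*_aZ^*_b}=\frac{P_eP_d}{P_aP_b}.$$

**(d)** *The conductances are all positive if and only if the $m+1$ Pfaffians $P_e$ are all positive.*

## 3. Proof

Throughout, $\pm$ denotes a sign that does not depend on the conductances.

### The marks

Fix $e=(i,j)$. Draw a tripod $T$ with three straight legs from the point $p=(i-\frac12,\,j+\frac12)$. Legs 1 and 2 go up to the boundary points $i-\frac12$ and $j+\frac12$. Leg 3 continues leg 2 downward to infinity, along the line $y=j+\frac12$.

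```
    I1        I2        I3
  -------+---------+-------
          \       /
    leg 1  \     /  leg 2
            \ e /
             \ /
              p
             /
            /  leg 3
```

A strand $[s,t]$ meets leg 1 when $s<i\le t\le j$, leg 2 when $i\le s\le j<t$, and leg 3 when $s<i$ and $j<t$. So the legs cross $\alpha$, $\beta$ and $\delta$ strands respectively. Short strands miss $T$, and every other strand crosses $T$ exactly once. For $e=\circ$, all strands are short and $T$ lies in the outer cell.

Put one *mark* on each strand. If the strand crosses $T$, mark that point. If it is short, mark the endpoint used in $B_e$: the right end in $I_1$ or $I_2$, the left end in $I_3$. **Orient every strand away from its mark.**

**Lemma 1.** *This orientation has no directed cycle. At a crossing in $C_e$, the outgoing segments are the two upper ones. At any other crossing, they are the two left ones or the two right ones.*

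*Proof.* The mark of $[s,t]$ lies on its right arm if $t\le j$, on the line $y=j+\frac12$ if $s\le j<t$, and at its left end if $s>j$. In each case the left arm is directed away from the line $y=j+\frac12$. So $|y-j-\frac12|$ strictly increases along left arms, and it is constant along right arms. A directed cycle would therefore lie in a single right arm, which is impossible.

Where $y>j+\frac12$, all strands run rightward. Where $y<j+\frac12$, all run leftward, except for the parts of right arms that run upward from a mark on leg 1. By (1), the crossings on those parts are exactly the crossings of $C_e$. ∎

### The grove is unique

**Lemma 2.** *The smoothing $\sigma_e$ is a grove, and no other grove pairs the endpoints in the same way.*

*Proof.* By Lemma 1, $\sigma_e$ is the unique smoothing that joins incoming segments to outgoing ones. Follow one of its curves against the orientation. Since there is no directed cycle, we reach a mark. From that mark the curve runs with the orientation to its ends, and it cannot enter a mark on the way. So $\sigma_e$ has no closed curve, and each of its $n$ curves carries exactly one mark.

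Let $\sigma$ be a grove with the same pairing. Take a curve $\gamma$ of $\sigma$ and the curve $\gamma'$ of $\sigma_e$ with the same ends. If the mark of $\gamma'$ is an endpoint, then $\gamma$ contains it too. Otherwise $\gamma'$ crosses $T$ exactly once, so $T$ separates its ends. Then $\gamma$ also crosses $T$, necessarily at a mark. Thus each of the $n$ curves of $\sigma$ carries at least one of the $n$ marks, and hence exactly one.

Orient the curves of $\sigma$ away from their marks. This second orientation of the diagram agrees with the first at all marks and endpoints. Like the first, it has two incoming segments at each crossing. Hence the segments on which the two orientations differ have equal in-degree and out-degree at every crossing. If there were any such segments, they would contain a directed cycle of the first orientation. So the orientations agree, and $\sigma=\sigma_e$. ∎

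### The determinant is a monomial

We assign a vector $f(q)\in\mathbb R^n$ to every cell $q$. On black cells, $f$ is the harmonic function with value $u_r$ at node $r$. On white cells, $f$ is its harmonic conjugate: it is $0$ on the outer cell, and it changes across each edge of $G_\pi$ by the vector-valued current through that edge. Kirchhoff's law makes this well defined.

Passing around node $r$ adds up the currents at that node. We choose the sign of the conjugate so that this sum is $Lu_r$. Then **$f=f_k$ on the cell containing the boundary point $k+\frac12$.** At each crossing $\chi$, Ohm's law reads

$$f(E)-f(W)=\lambda\,\bigl(f(N)-f(S)\bigr),\qquad \lambda=\pm c_\chi.\tag{3}$$

Give each segment the vector
$$\xi=f(\text{cell above})-f(\text{cell below}).$$
The segment ending at the boundary point $k$ has $\xi=\pm g_k$. Since $u_r=g_1+\dots+g_{2r-1}$, the vectors $\xi$ span $\mathbb R^n$. Let $D_e$ be the determinant of the $n$ vectors $\xi$ on the marked segments.

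**Lemma 3.** *We have $D_e=\pm\kappa\prod_{\chi\in C_e}c_\chi$, where $\kappa\ne0$ does not depend on $e$.*

*Proof.* The four vectors $\xi_{NW},\xi_{SW},\xi_{NE},\xi_{SE}$ at a crossing satisfy two linear relations, with coefficient matrix

$$\begin{pmatrix}1&1&-1&-1\\ \lambda-1&\lambda&1&0\end{pmatrix}.$$

The first holds by the definition of $\xi$, and the second is (3). The $2\times2$ minor is $1$ on the two left segments, $1$ on the two right segments, and $\lambda$ on the two upper segments.

Write all these relations as $KX=0$. Here $K$ has size $2m\times(2m+n)$, and the rows of $X$ are the vectors $\xi$. Neither matrix depends on $e$.

Let $K_e$ be the square submatrix of $K$ on the unmarked segments. Each unmarked segment leaves exactly one crossing, and marked segments leave none. By Lemma 1 we can order the crossings compatibly with the orientation. Then $K_e$ is block triangular, with one $2\times2$ diagonal block for each crossing and its two outgoing segments. By Lemma 1 again,
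$$\det K_e=\pm\prod_{\chi\in C_e}c_\chi .$$

In particular $K$ has rank $2m$, so we may fix $Y$ with $KY=I$. As $X$ has rank $n$ and $KX=0$, the number $\kappa=\det(Y\;X)$ is nonzero. Let $R$ be the $0$–$1$ matrix that selects the marked rows of $X$. Taking determinants in

$$\begin{pmatrix}K\\R\end{pmatrix}\begin{pmatrix}Y&X\end{pmatrix}=\begin{pmatrix}I&0\\RY&RX\end{pmatrix}$$

gives $\pm\kappa\det K_e=D_e$. ∎

### The determinant is a Pfaffian

**Lemma 4.** *We have $P_e=\pm D_e$.*

*Proof.* For a path through successive cells $q_0,q_1,\dots$, consider the sum $\sum_l f(q_{l-1})\wedge f(q_l)$. A step and its reverse cancel. A loop around a crossing contributes
$$\pm\bigl(f(N)-f(S)\bigr)\wedge\bigl(f(E)-f(W)\bigr),$$
which is $0$ by (3). So the sum depends only on the first and last cells. In particular, $A_k$ can be computed along any path from the outer cell to the boundary point $k+\frac12$. We compute $A_{i-1}$ and $A_j$ along $T$.

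The marks cut $T$ into pieces. These are the vertices of a tree whose $\alpha+\beta+\delta$ edges are the marks on $T$. Root the tree at the unbounded piece, where $f=0$, and direct its edges away from the root. Then

$$\Omega:=A_{i-1}+A_j=\sum_{q\to q'}w_{qq'}\,f(q)\wedge f(q'),\tag{4}$$

where $w=2$ on leg 3 and $w=1$ on the other legs.

Let $b_1,\dots,b_\ell$ be the columns of $B_e$, and write $n-\ell=2h$. The matrix in (2) is the bivector $\Omega+\sum_r b_r\wedge u_{n+r}$ in $\mathbb R^{n+\ell}$. By the exterior-algebra definition of the Pfaffian, its Pfaffian is, up to sign, the coefficient of $u_1\wedge\dots\wedge u_n$ in

$$\frac{\Omega^{\wedge h}}{h!}\wedge b_1\wedge\dots\wedge b_\ell.\tag{5}$$

Delete the root from the tree. Also delete the tip of leg 1 if $\alpha$ is odd, and the tip of leg 2 if $\beta+\delta$ is odd. The vectors at the deleted tips are precisely the extra columns $f_{i-1}$, $f_j$ of $B_e$. Exactly $2h$ vertices remain.

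Expand (5) using (4), with one term for each set of $h$ edges. A term vanishes if two of its edges share a vertex, or if one of them touches a deleted vertex. So only perfect matchings of the remaining forest contribute.

The vertices of this forest split into two paths, one along the line $y=j+\frac12$ and one along the rest of leg 1. Each path has an even number of vertices, so a perfect matching exists. It is unique, since a forest has at most one. It uses $\lfloor\delta/2\rfloor$ edges of leg 3. Hence (5) equals

$$\pm\,2^{\lfloor\delta/2\rfloor}\bigwedge_{q\ne\text{root}}f(q)\ \wedge\bigwedge_{\text{marked endpoints }k}g_k ,$$

where $q$ runs over all non-root vertices of the original tree.

Finally, subtract from each $f(q)$ the vector at its parent. This change is unitriangular, because $f=0$ at the root. Up to signs, the factors become the vectors $\xi$ on the $n$ marked segments. ∎

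### Proof of the Theorem

Part (a) is Lemma 2. It gives $Z_e/Z_\circ=\prod_{\chi\in C_e}c_\chi$.

Lemmas 3 and 4 show that $P_e\ne0$ and that $P_e/P_\circ=\pm\prod_{\chi\in C_e}c_\chi$. Setting all conductances to $1$ shows that the sign is $+$. This proves (b).

The comb $C_e$ is $C_a$ together with the crossings on the right arm from $e$ upward. The comb $C_b$ is $C_d$ together with the same crossings other than $e$. So (b) gives the formulas for $Z$ and $P$ in (c). The formula for $Z^*$ follows because $Z_e^*$ is $Z_e$ divided by the product of all conductances.

If all the $P_e$ are positive, then so are the conductances, by (c). Conversely, each $P_e$ is continuous and nonzero on the connected set of positive conductances, and it is positive at one point of that set. This proves (d). ∎

## 4. An example and a remark

**Example.** The example in [KW17, §3.2] has strands $[1,4]$, $[2,6]$, $[3,8]$, $[5,9]$, $[7,10]$ and

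$$L=\begin{pmatrix}-100&40&45&10&5\\40&-88&36&8&4\\45&36&-99&12&6\\10&8&12&-40&10\\5&4&6&10&-25\end{pmatrix}.$$

Formula (2) gives the following values.

| $e$ | $\circ$ | $(2,4)$ | $(3,4)$ | $(3,6)$ | $(5,6)$ | $(5,8)$ | $(7,8)$ | $(7,9)$ |
|---|---|---|---|---|---|---|---|---|
| $P_e$ | 5 | 4 | 600 | 60 | 765 | 390 | 300 | 10 |

These are the eight numbers obtained there from three different response matrices. For instance, at $e=(3,6)$ the matrix is $A_2+A_6$ bordered by the single column $g_7$, and $c_e=(60\cdot5)/(600\cdot765)=1/1530$.

**Glued nodes.** For some $\pi$, several nodes lie in the same cell, and $L$ is defined only on the $n'<n$ distinct nodes. Lemmas 3 and 4 used only equation (3), the vanishing of $f$ on the outer cell, and the fact that its boundary values $f_k$ span $\mathbb R^n$.

To get such an $f$, choose a representative copy of each node. Define $n'$ coordinates as before, sending all external current through the representatives. For each of the other $n-n'$ copies, add a coordinate in which all voltages are zero and a unit current passes from that copy to its representative. The resulting $f_k$ are again explicit in $L$ and span $\mathbb R^n$. The Theorem holds with these vectors in (2).

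## Appendix. The central-minor test

For completeness we prove the other result announced in the abstract of [KW17]. The argument is theirs, with the domino tilings removed. We do not reprove their tiling formula, which the test does not need. A cluster-algebra treatment is in [BGK].

A minor of an $n\times n$ matrix, with rows $p_1,\dots,p_k$ and columns $q_1,\dots,q_k$, is *circular* if $p_1,\dots,p_k,q_k,\dots,q_1$ are distinct and in cyclic order. For $k\le b-a\le n-k$, let $\langle a,b\rangle_k$ be the *contiguous* circular minor with rows $a,\dots,a+k-1$ and columns $b+k-1,\dots,b$, read modulo $n$. Empty minors equal $1$. The *offset* of $\langle a,b\rangle_k$ is $2(b-a)-n$, the difference between the sizes of the two gaps separating its rows from its columns. The *small central minors* of [KW17] are those with $k\ge1$ and offset in $\{-2,-1,0,1\}$.

**Proposition.** *Every circular minor is a subtraction-free rational function of the small central minors. For a symmetric matrix, $\binom n2$ of them suffice.*

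*Proof.* Suppose the rows of a circular minor skip an index $v$ between the first row $u$ and the last row $w$. Adjoin row $v$. Let $Q_x$ be the minor that omits row $x$, and $Q_{xy}$ the minor that omits rows $x,y$ and the last column. The three-term Plücker relation is
$$Q_vQ_{uw}=Q_uQ_{vw}+Q_wQ_{uv}.$$
It expresses the original minor $Q_v$ through circular minors that are smaller or skip fewer indices. The same applies to columns, so we may assume the minor is contiguous.

The Desnanot–Jacobi identity gives
$$\langle a,b+1\rangle_k\langle a+1,b\rangle_k=\langle a,b\rangle_{k+1}\langle a+1,b+1\rangle_{k-1}+\langle a,b\rangle_k\langle a+1,b+1\rangle_k.\tag{6}$$
The minors on the right have a common offset $t$, and those on the left have offsets $t+2$ and $t-2$. Take a minor of offset at least $2$ as the first factor, or one of offset at most $-3$ as the second. Its larger gap has size at least two, so all minors in (6) are circular. Induction on the distance of the offset from $\{-2,-1,0,1\}$ proves the first claim.

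For a symmetric matrix, transposition identifies the minors of offsets $0$ and $\pm1$ in pairs. Offset $-2$ occurs only for even $n$, and we pair those minors by a half-turn. The two members of such a pair equal the two left factors of (6) with $t=0$, so either is a subtraction-free function of the other and the minors of offset $0$. Thus the $n(n-1)$ small central minors form $\binom n2$ pairs, and one from each pair suffices. ∎

A network is well-connected exactly when all circular minors of $L$ are positive [CdV]. So it is enough to test these $\binom n2$ minors.
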